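\documentclass[10pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Vanishing}{Tamanoi's Vanishing Theorem}
\newtheorem*{Faithful}{Faithfulness Theorem}
\newtheorem*{Euler}{Euler Class Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\din}{\partial_{\mathrm{in}}}
\newcommand{\pr}{\mathrm{pr}}
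\newcommand{\hq}{/\!/}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{String Operations are Faithful in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tamanoi proved that stable homology classes of mapping class groups act by zero on the homology of the free loop space of a closed manifold. String operations are natural for homotopy equivalences, so they also act on the fiberwise loop spaces of any oriented fibration with closed manifold fiber. We show that this action is rationally faithful. For every connected cobordism of negative Euler characteristic with an outgoing circle, we construct one fibration and one input class on which every nonzero rational homology class of the mapping class group, stable or unstable, acts nontrivially. The fiber can be taken to be a connected sum of copies of $S^1\times S^7$ and $S^4\times S^4$. Consequently, homotopy invariant string topology cannot be extended to any compactification of moduli space in which a rational homology class dies.
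\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a closed oriented manifold of dimension $d$, with free loop space $LM$. Coefficients are rational unless others are displayed. The loop product of Chas and Sullivan \cite{CS} belongs to a large family of operations, due to Cohen and Godin \cite{CG} in degree zero and to Godin \cite{Go} in general. Write $F_{g,p+q}$ for a connected oriented surface of genus $g$ with $p\ge0$ incoming and $q\ge1$ outgoing parametrized boundary circles, and $\Gamma_{g,p+q}$ for its mapping class group relative to the boundary. The operations have the form
\begin{equation}\label{single}
\mu: H_*(B\Gamma_{g,p+q})\otimes H_*(LM^p)\longrightarrow H_*(LM^q).
\end{equation}
Since $B\Gamma_{g,p+q}$ is a model for a moduli space of Riemann surfaces, one wants to know how much of the homology of moduli space is visible in string topology. The first general answer was negative.

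\begin{Vanishing}[\cite{Ta}]
A class in the image of a genus stabilization map acts by zero in \eqref{single}. In particular, all of $H_j(B\Gamma_{g,p+q})$ acts by zero when $g\ge 2j+1$.
\end{Vanishing}

Tamanoi asked whether the remaining classes can act nontrivially, and he obtained zero in each of the genus one cases that he computed.

The maps \eqref{single} are only part of the structure. Godin conjectured that her operations are homotopy invariant, and Bianchi \cite{Bi} has constructed the higher string operations in a form which is coherently natural for oriented homotopy equivalences. They are therefore defined in families. Let $E\to X$ be an oriented fibration with fiber homotopy equivalent to $M$, and let $L^pE\to X$ be the fibration whose fiber over a point is the space of $p$-tuples of loops in the corresponding fiber of $E$. Then we have operations
\begin{equation}\label{family}
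\mu: H_*(B\Gamma_{g,p+q})\otimes H_*(L^pE)\longrightarrow H_*(L^qE)
\end{equation}
of degree $-d(2g+p+q-2)$. A class is trivial as a natural operation only if it acts by zero in \eqref{family} for all $E$. Our main result is that no nonzero rational class does.

Fix an even integer $k\ge4$, put $d=2k$, and for $r\ge2$ let
\begin{equation*}
M_r=(S^1\times S^{d-1})^{\#r}\ \#\ (S^k\times S^k)^{\#(3r-3)}.
\end{equation*}

\begin{Faithful}
Let $g,p\ge0$ and $q\ge1$, and suppose that $r=2g+p+q-1\ge2$. There exist a closed connected oriented manifold $N$ of dimension $(r-1)d$, an oriented fibration $E\to N$ with fiber $M_r$, and a section $s$ of $L^pE\to N$, such that the map
\begin{equation*}
H_j(B\Gamma_{g,p+q})\longrightarrow H_j(L^qE),\qquad x\longmapsto\mu\bigl(x\otimes s_*[N]\bigr),
\end{equation*}
is injective for every $j$.
\end{Faithful}

The condition $r\ge2$ excludes only the disc and the annulus. The theorem covers the stable classes, and it covers all unstable classes although these have not been computed. It is a statement about families, as it must be in view of Tamanoi's theorem. We do not determine the kernel of \eqref{single} for an individual manifold, and we make no claim about torsion classes.

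The proof reduces all degrees at once to one calculation in degree zero. The fundamental group $\pi$ of $M_r$ is free of rank $r$, as is that of the surface. We keep only those maps from the surface to a fiber which are isomorphisms on $\pi_1$. The boundary loops of such a map remember a point of moduli space. This gives a homomorphism from $H_*(L^qE)$ back to $H_*(B\Gamma_{g,p+q})$, whose composite with the operation is multiplication by a single number.

That number is a characteristic number. An oriented fibration $E\to X$ with fiber $M_r$ has an Euler class $e\in H^d(E;\Q\pi)$ with coefficients in the group ring of the fiber. Let $\epsilon:\Q[\pi^r]\to\Q$ be the linear map which is $1$ on free bases of $\pi$ and $0$ on all other $r$-tuples. Integration along the fiber defines
\begin{equation}\label{tau}
\tau(E)=\epsilon\int e^r\ \in\ H^{(r-1)d}(X).
\end{equation}
This class is zero for smooth bundles (Remark \ref{smooth}). Most of our work goes into the following statement.

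\begin{Euler}
For every $r\ge2$ there is an oriented fibration $E\to X$ with fiber $M_r$ such that $\tau(E)\ne0$.
\end{Euler}

We comment on earlier work. Nontrivial higher operations have been obtained from Sullivan diagrams, which compactify moduli space, by Wahl \cite{Wa} and by Boes and Egas Santander \cite{BE}. They have been obtained from automorphisms of free groups, for classifying spaces of groups, by Hepworth and Lahtinen \cite{HL}. Moduli spaces of surfaces and of graphs are known to give the formal operations on Hochschild homology of abstract Frobenius algebras \cite{Wa,BSZ,BZ}. Those results use universal algebras, and leave open whether manifolds detect the operations.

Our construction owes its main algebraic idea to Kontsevich \cite{Ko} (see also \cite{CV}), who related symplectic derivations of free Lie algebras to graphs. Berglund and Madsen \cite{BM} and Stoll \cite{St} realized this relation in the cohomology of classifying spaces of fibrations with highly connected fiber. Related characteristic classes are due to Berglund and to Barkan and Steinebrunner; see \cite{Bi}. We use a version of Kontsevich's Lie algebra which is equivariant for a free group. The fiberwise Euler class with constant coefficients is constructed in \cite{HLLR}. The possibility that its refinement fails to be carried by constant loops is central to the work of Naef and Safronov \cite{NSa} and of Naef and Stoll \cite{NSt}; see also \cite{KP}.

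The paper is arranged as follows. Section \ref{operations} recalls string operations for fibrations. Section \ref{reduction} deduces the Faithfulness Theorem from the Euler Class Theorem. We construct the fibration in section \ref{construction} and compute its Euler class in section \ref{computation}. The final section records consequences for stable classes, genus one classes and compactifications.

\bigskip

\section{String operations for fibrations}\label{operations}

We begin with the language of umkehr maps. By a \emph{system} on a space $B$ we mean a local system of rational chain complexes, that is, a functor from the fundamental $\infty$-groupoid of $B$ to the derived $\infty$-category of $\Q$. Ordinary local systems are the systems concentrated in degree zero. A class in $H^n(B;\cN)$ is a homotopy class of morphisms $\Q\to\cN[n]$. For $f:A\to B$, the functor $f^*$ has a left adjoint $f_\sharp$ and a right adjoint $f_*$. Their stalks are the chains and the cochains of the homotopy fibers of $f$.

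An \emph{umkehr class} of degree $n$ for $f$ is a class $\theta\in H^n(B;f_\sharp\Q)$. Because $H_*(B;f_\sharp\Q)=H_*(A)$, it induces
\begin{equation*}
\theta^!:H_*(B)\longrightarrow H_{*-n}(A).
\end{equation*}
Umkehr classes can be pulled back along any map $B'\to B$, and $\theta^!$ is natural for this operation. A class $\theta'$ for $f':A'\to A$ can be composed with $\theta$, giving the class $f_\sharp(\theta')\circ\theta$ for $ff'$. Suppose that $\theta_1$ and $\theta_2$ are classes of even degree for $A_1\to B$ and $A_2\to B$. By the projection formula, composing either one with the pullback of the other gives the same class $\theta_1\otimes\theta_2$ for the homotopy fiber product $A_1\times_BA_2\to B$.

Let $\varpi:E\to X$ be an oriented fibration whose fiber is a closed connected manifold $M$ of even dimension $d$, and put $\pi=\pi_1M$. The fundamental classes of the fibers form an umkehr class $[\varpi]$ of degree $-d$. Poincar\'e duality on the fibers says that cap product with it is an equivalence
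\begin{equation}\label{PD}
\varpi_*\cN\simeq\varpi_\sharp\cN[-d]
\end{equation}
for every system $\cN$ on $E$. On cohomology this sends $u$ to $\varpi_\sharp(u)\circ[\varpi]$. For an ordinary local system, passing to the zeroth homology of the fibers gives integration along the fiber,
\begin{equation*}
\int:H^n(E;\cN)\longrightarrow H^{n-d}(X;\cN_\pi).
\end{equation*}
It is linear over the cohomology of $X$ with local coefficients.

Let $\Delta:E\to E\times_XE$ be the diagonal. Applying \eqref{PD} to the first projection $\pr_1$, we get
\begin{equation*}
H^d(E\times_XE;\Delta_\sharp\Q)\cong H^0(E;\pr_{1\sharp}\Delta_\sharp\Q)=H^0(E).
\end{equation*}
The \emph{diagonal class} $\delta$ is the class corresponding to $1$. Thus $\delta$ is the unique umkehr class for $\Delta$ whose composite with $[\pr_1]$ is $1$. This condition can be checked on each fiber $M\times M$, where $\delta$ is the Thom class of the diagonal. As $d$ is even, $\delta$ is invariant under the interchange of the two factors.

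For a space $Y$, let $E^Y\to X$ be the fiberwise mapping space. Suppose that $G$ is obtained from $Y$ by attaching finitely many vertices and edges. Adding a vertex gives a restriction map which is a pullback of $\varpi$, and adding an edge gives a homotopy pullback of $\Delta$. Composing the corresponding pullbacks of $[\varpi]$ and $\delta$, we obtain an umkehr class
\begin{equation*}
\theta(G,Y)\quad\text{for}\quad E^G\longrightarrow E^Y,
\end{equation*}
of degree $-d\chi(G,Y)$. It does not depend on the order in which the cells are attached. These are the fiberwise forms of the classes used in \cite{CS,CG}.

Now let $F=F_{g,p+q}$ and $\Gamma=\Gamma_{g,p+q}$, and let $\din$ be the incoming boundary. Since $q\ge1$, the surface deformation retracts onto a finite graph $G$ containing $\din$ as a subgraph. Let $\cD$ be the group of diffeomorphisms of $F$ fixing the boundary, so that $B\cD\simeq B\Gamma$ by \cite{ES}. Writing $\hq$ for homotopy orbits, we have restriction maps
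\begin{equation*}
B\Gamma\times L^pE\xleftarrow{\ \rho_{\mathrm{in}}\ }E^F\hq\cD\xrightarrow{\ \rho_{\mathrm{out}}\ }L^qE.
\end{equation*}
We use the construction of the higher operations in the following form.

\begin{theorem}[Bianchi {\cite[Theorem A and \S\S4.2, 5]{Bi}}]\label{Bianchi}
There is an umkehr class $\theta_F$ of degree $-d\chi(F)$ for $\rho_{\mathrm{in}}$ such that

\textup{(a)} $\theta_F$ is natural for pullback of oriented fibrations;

\textup{(b)} the restriction of $\theta_F$ over a point of $B\Gamma$ is $\theta(G,\din)$.
\end{theorem}

Indeed, that construction assigns morphisms of local systems on mapping spaces to graph cobordisms, coherently in the graph and in $M$. A vertex is assigned the fundamental class. An edge is then necessarily assigned $\delta$, because it cancels a vertex. The orientation twist $\det^{\otimes d}$ is trivial since $d$ is even.

The operation \eqref{family} is defined by
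\begin{equation*}
\mu(x\otimes a)=(\rho_{\mathrm{out}})_*\,\theta_F^!(x\times a).
\end{equation*}
We use nothing about $\theta_F$ except (a) and (b). Our results therefore hold for every natural extension of the degree zero umkehr class over moduli space.

Finally we define the Euler class. Let $\cP$ be the zeroth homology of $\Delta_\sharp\Q$. This is the ordinary local system on $E\times_XE$ whose stalk has as a basis the homotopy classes of paths, within a fiber, from the second point to the first. Let $\bar\delta\in H^d(E\times_XE;\cP)$ be the image of $\delta$, and put
\begin{equation*}
e=\Delta^*\bar\delta\in H^d(E;\Q\pi).
\end{equation*}
Here $\Q\pi=\Delta^*\cP$ is the local system of group rings of the fibers.

Suppose that $\pi$ is free of rank $r$, so that \eqref{tau} makes sense. Call a map from a connected space to a fiber a \emph{marking} if it is an isomorphism on $\pi_1$. Whenever the fibers of a map $f$ are spaces of maps from a connected space to fibers of $E$, we write $\epsilon:f_\sharp\Q\to\Q$ for the morphism which counts the points of a $0$-chain that are markings. For a rose with $r$ petals this agrees with the map $\epsilon$ of the introduction.

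\begin{lemma}\label{rose}
If $G$ is a finite connected graph with first Betti number $r$, then $\epsilon\,\theta(G,\emptyset)=\tau(E)$.
\end{lemma}

\begin{proof}
Choose a maximal tree. Attach its root first, and then attach each further vertex together with the edge of the tree joining it to the earlier vertices. Each such pair changes the mapping space by an equivalence and contributes the class $1$, by the definition of $\delta$. So we may assume that $G$ is a rose. Then $E^G$ is the $r$-fold fiber product of $L^1E$ over $E$, and $\theta(G,\emptyset)$ is the composite of $(\Delta^*\delta)^{\otimes r}$ with $[\varpi]$. On passing to the zeroth homology of the fibers of $E^G\to X$, this becomes $\int e^r$.
\end{proof}

\bigskip

\section{Faithfulness theorem (I): reduction to degree zero}\label{reduction}

Keep the notation $F$, $\Gamma$, $\cD$ and $G$. Let $\pi$ be free of rank $r=1-\chi(F)\ge2$. Since $\pi$ has trivial center, the monoid $\hAut(B\pi)$ of self-equivalences is equivalent to the discrete group $\Out\pi$. Let $\cR\to B\Out\pi$ be the universal fibration with fiber $B\pi$. The markings form a union of components $\mathcal I\subset\cR^F$. They are the homotopy equivalences from $F$ to the fibers, so $\mathcal I$ is the total space of the universal principal fibration, and is contractible. Let $\mathcal B$ be the component of $\cR^{\partial F}$ into which $\mathcal I$ is mapped by restriction.

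\begin{lemma}\label{boundary}
The preimage of $\mathcal B$ in $\cR^F$ is $\mathcal I$, and both maps
\begin{equation*}
B\Gamma\longleftarrow\mathcal I\hq\cD\longrightarrow\mathcal B
\end{equation*}
are weak equivalences.
\end{lemma}

\begin{proof}
The fiber of the fibration $\cR^F\to\cR^{\partial F}$ through a marking is equivalent to the space $\Map_\partial(F,F)$ of self-maps which fix the boundary. Such a map has degree one. It therefore lifts to no nontrivial connected cover of $F$, and so is surjective on $\pi_1$. Finitely generated free groups are Hopfian, so it is a homotopy equivalence. This proves the first assertion.

The inclusion $\cD\to\Map_\partial(F,F)$ is then a bijection on components by the classical theorems of Nielsen and Baer \cite[Chapter 5]{ZVC}. The components of the source are contractible by \cite{ES}, and those of the target are contractible because $F$ is aspherical. Hence $\mathcal I\hq\cD\to\mathcal B$ has contractible fibers. The map to $B\Gamma$ is an equivalence because $\mathcal I$ is contractible.
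\end{proof}

\begin{proposition}\label{scalar}
Let $E\to N$ be an oriented fibration with fiber $M_r$ over a closed oriented manifold of dimension $(r-1)d$, and let $s$ be a section of $L^pE$. Put
\begin{equation*}
m=\epsilon\bigl(\theta(G,\din)^!s_*[N]\bigr)\in\Q.
\end{equation*}
There is a homomorphism $\Pi:H_*(L^qE)\to H_*(B\Gamma)$ such that
\begin{equation*}
\Pi\,\mu(x\otimes s_*[N])=m\,x\qquad\text{for all }x\in H_*(B\Gamma).
\end{equation*}
\end{proposition}

\begin{proof}
The fiberwise first Postnikov section gives a map of fibrations $E\to\cR$ over a map $N\to B\Out\pi$. It is an isomorphism on fundamental groups of fibers. Given $q$ loops in a fiber of $E$, adjoin the $p$ loops specified by $s$ and push all of them into $\cR$. This defines $\Psi:L^qE\to\cR^{\partial F}$. Let $\Pi$ be $\Psi_*$ followed by projection to the summand $H_*(\mathcal B)$, which we identify with $H_*(B\Gamma)$ by Lemma \ref{boundary}.

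Let $f:Z\to B\Gamma\times N$ be the pullback of $\rho_{\mathrm{in}}$ along $1\times s$, and let $\theta$ be the pullback of $\theta_F$. The class $\mu(x\otimes s_*[N])$ is the image of $\theta^!(x\times[N])$ under $Z\to L^qE$. The composite of this last map with $\Psi$ factors as
\begin{equation*}
Z\longrightarrow\cR^F\hq\cD\longrightarrow\cR^{\partial F}.
\end{equation*}
By Lemma \ref{boundary}, we therefore obtain $\Pi\,\mu(x\otimes s_*[N])$ from $\theta^!(x\times[N])$ by discarding the components of $Z$ which do not consist of markings, and projecting the rest to $B\Gamma$. Discarding these components and applying $f_*$ is the map induced by $\epsilon:f_\sharp\Q\to\Q$. Thus
\begin{equation*}
\Pi\,\mu(x\otimes s_*[N])=(\pr_{B\Gamma})_*\bigl(\epsilon\theta\cap(x\times[N])\bigr),\qquad\epsilon\theta\in H^{(r-1)d}(B\Gamma\times N).
\end{equation*}
The degree of $\epsilon\theta$ equals $\dim N$. So only its K\"unneth component in $H^0(B\Gamma)\otimes H^{\dim N}(N)$ contributes. By Theorem \ref{Bianchi}(b), this component has the value $m$ on $[N]$.
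\end{proof}

\begin{proof}[Proof of the Faithfulness Theorem, given the Euler Class Theorem]
Take a fibration $E'\to X$ with fiber $M_r$ and a class $\xi\in H_{(r-1)d}(X)$ with $\langle\tau(E'),\xi\rangle\neq0$. The class $\theta(\din,\emptyset)$ has degree zero, so
\begin{equation*}
a=\theta(\din,\emptyset)^!\xi\in H_{(r-1)d}(L^pE').
\end{equation*}
By Thom's theorem, a nonzero multiple $ca$ is represented by a map $N\to L^pE'$ from a closed oriented manifold. Let $E\to N$ be the pullback of $E'$. The map from $N$ defines a section $s$ of $L^pE$. By naturality and Lemma \ref{rose}, the number in Proposition \ref{scalar} is
\begin{equation*}
m=c\,\epsilon\bigl(\theta(G,\din)^!\theta(\din,\emptyset)^!\xi\bigr)=c\,\epsilon\bigl(\theta(G,\emptyset)^!\xi\bigr)=c\,\langle\tau(E'),\xi\rangle\ne0.
\end{equation*}
It is additive over the components of $N$, so it is nonzero for one of them. Restrict to that component and apply Proposition \ref{scalar}.
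\end{proof}

\bigskip

\section{Faithfulness theorem (II): construction of a fibration}\label{construction}

Fix $r\ge2$, and put $h=3r-3$ and $M=M_r$. Let $t_1,\dots,t_r$ be the standard basis of $\pi=\pi_1M$. We first describe the homotopy Lie algebra of the universal cover $\widetilde M$ in a way that makes its symmetries evident.

The summands $S^k\times S^k$ of $\widetilde M$ are indexed by the free left $\pi$-set
\begin{equation*}
P=\pi\times\{1,\dots,h\}.
\end{equation*}
Put $y_i=(1,i)$. For each $y\in P$ we introduce two \emph{letters} $y^+$ and $y^-$. Let $\cA$ be the set of letters, and let $a\mapsto\bar a$ interchange $y^+$ and $y^-$. Let $V$ be the vector space with basis $\cA$. It has a symmetric form, with $(a,b)=1$ if $b=\bar a$ and $(a,b)=0$ for other pairs of letters.

Let $\hL$ be the group of permutations $\lambda$ of $P$ which preserve each $\pi$-orbit and satisfy $\lambda(\gamma y)=\lambda_*(\gamma)\lambda(y)$ for some automorphism $\lambda_*$ of $\pi$. It contains $\pi$ as a normal subgroup, and we set $\Lambda=\hL/\pi$.

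Call a function $f:P\to\Z$ \emph{tame} if, for each pair $y,y'\in P$, we have $f(\gamma y)=f(\gamma y')$ for all but finitely many $\gamma\in\pi$. Let $J$ be the $\hL$-module of tame functions modulo constants. The indicator functions $1_y$ span a submodule $\Z P\subset J$. The quotient $J/\Z P$ is torsion free, since $f$ is constant outside a finite set as soon as a nonzero multiple of $f$ is. Put
\begin{equation*}
D=(J/\Z P)\otimes\Q.
\end{equation*}
Define $f_j(\gamma,i)$ to be $-1$ if the reduced word $\gamma$ begins with $t_j^{-1}$, and $0$ otherwise.

\begin{lemma}\label{presentation}
The $\Z\pi$-module $J$ is generated by $1_{y_1},\dots,1_{y_h},f_1,\dots,f_r$, subject to the single relation
\begin{equation}\label{relation}
\sum_{i=1}^h1_{y_i}+\sum_{j=1}^r(t_j-1)f_j=0.
\end{equation}
\end{lemma}

\begin{proof}
Join $(\gamma,1)$ to $(\gamma t_j,1)$ for all $j$, and to $(\gamma,i)$ for $i\ge2$. This makes $P$ the vertex set of a tree with $r+h-1$ free orbits of edges. A function is tame exactly when its coboundary has finite support, so $J$ is the module of finitely supported $1$-cochains. The coboundaries of $f_1,\dots,f_r,1_{y_2},\dots,1_{y_h}$ are each $\pm1$ on one edge and zero elsewhere, with one edge in each orbit. Hence these elements form a basis of $J$.

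The function $1+t_jf_j$ is the indicator function of the words beginning with $t_j$. It follows that the left side of \eqref{relation} is the constant $1-r$. So \eqref{relation} holds in $J$, and it expresses $1_{y_1}$ in our basis.
\end{proof}

Place $V$ in the odd degree $k-1$ and $J\otimes\Q$ in degree $d-2$, and write $\omega(f)$ for the element given by $f$. Define a graded Lie algebra with $\hL$-action by
\begin{equation*}
\fl=\mathbb L\bigl(V\oplus(J\otimes\Q)\bigr)\big/\bigl(\omega(1_y)-[y^+,y^-]\ :\ y\in P\bigr),
\end{equation*}
where $\mathbb L$ is the free graded Lie algebra. A linear splitting of $J\otimes\Q\to D$ identifies $\fl$ with $\mathbb L(V\oplus D)$. In particular $\fl$ is free, its abelianization is $V\oplus D$, and there is an exact sequence of $\hL$-modules
\begin{equation}\label{extension}
0\longrightarrow[V,V]\longrightarrow\fl_{d-2}\longrightarrow D\longrightarrow0.
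\end{equation}
We embed $[V,V]$ in $V\otimes V$ by $[a,b]=a\otimes b+b\otimes a$.

We recall the realization of a rational Lie algebra $\fh$ concentrated in positive degrees. Let $B\fh$ be the simplicial set of Maurer--Cartan elements of $\fh$ with coefficients in polynomial forms on simplices. Let $C(\fh)$ be the Chevalley--Eilenberg chain complex, which is the graded symmetric coalgebra on the suspension of $\fh$. The following facts are standard; see \cite[\S\S17, 24]{FHT} and \cite{Be}.

\begin{enumerate}
\item[(R1)] The space $B\fh$ is simply connected with homotopy Lie algebra $\fh$. The functor $B$ takes short exact sequences to fibration sequences.
\item[(R2)] Cochains of $\fh$ define polynomial forms on $B\fh$, naturally and multiplicatively. Integration gives a natural quasi-isomorphism $C_*(B\fh)\to C(\fh)$.
\end{enumerate}

These statements are often made in finite type. They follow in general by passing to the union over finitely generated subalgebras. If a group acts on $\fh$, then by (R2) an equivariant cocycle with values in a module defines a class with local coefficients on the homotopy orbits of $B\fh$, compatibly with cup products.

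Put $M_0=B\fl\hq\pi$. Each element of $\hL$ induces a based self-equivalence of $M_0$.

\begin{lemma}\label{model}
There is a map $\ell:M\to M_0$ which is the identity on $\pi$ and a rationalization on universal covers. For each $\lambda\in\hL$ there is an orientation preserving self-equivalence $\lambda_M$ of $M$ with $\ell\lambda_M\simeq\lambda\ell$.
\end{lemma}

\begin{proof}
The complement $M^\circ$ of a disc in $M$ is equivalent to a wedge of circles $t_j$, of $k$-spheres $y_i^\pm$, and of $(d-1)$-spheres $\sigma_j$. With suitable orientations, the top cell is attached along
\begin{equation*}
\sum_i[y_i^+,y_i^-]+\sum_j(t_j-1)\sigma_j.
\end{equation*}
By Lemma \ref{presentation} there is a $\pi$-linear map $\omega_M:J\to\pi_{d-1}M$ with $\omega_M(f_j)=\sigma_j$ and $\omega_M(1_y)=[y^+,y^-]$. The cellular chain complex shows that the reduced integral homology of $\widetilde M$ consists of $\Z\cA$ in degree $k$ and $J/\Z P$ in degree $d-1$.

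Choose the signs in (R1) so that the Whitehead product of two letters is their bracket. Map $M^\circ$ to $M_0$ by sending $t_j$ and $y_i^\pm$ to the elements with the same names, and $\sigma_j$ to $\omega(f_j)$. By \eqref{relation} this extends to a map $\ell$ on $M$. Since $\fl$ is free, the reduced homology of $B\fl$ is $V\oplus D$. Thus $\ell$ is a rational homology equivalence on universal covers.

Similarly, send $t_j$ to $\lambda_*t_j$, $y_i^\pm$ to $\lambda y_i^\pm$, and $\sigma_j$ to $\omega_M(\lambda f_j)$. This defines a map $M^\circ\to M$, which extends to $\lambda_M:M\to M$ by the $\lambda$-translate of \eqref{relation}. It induces $\lambda_*$ on $\pi$ and $\lambda$ on $H_*(\widetilde M;\Z)$, so it is an equivalence. It is the identity on $H_k(M)$, where the intersection form is nonzero, so it preserves the orientation.

The maps $\ell\lambda_M$ and $\lambda\ell$ are homotopic on $M^\circ$. The Lie algebra $\fl$ is concentrated in degrees divisible by $k-1$, so $\pi_dM_0=\fl_{d-1}=0$. Hence the homotopy extends over the top cell.
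\end{proof}

Next we introduce derivations. A function on $P$ is regarded as a function on letters by $f(y^\pm)=f(y)$. For a set $T=\{a_1,a_2,a_3\}$ of three letters, define a derivation $\partial_T$ of $\fl$ of degree $k-1$ by
\begin{align*}
\partial_Tb&=(b,a_1)[a_2,a_3]+(b,a_2)[a_1,a_3]+(b,a_3)[a_1,a_2],\\
\partial_T\omega(f)&=f(a_1)[[a_2,a_3],a_1]+f(a_2)[[a_1,a_3],a_2]+f(a_3)[[a_1,a_2],a_3].
\end{align*}
The second expression equals $\sum_yf(y)\,\partial_T[y^+,y^-]$. By the Jacobi identity it vanishes if $f$ is constant on $T$. So $\partial_T$ is well defined.

For a finite nonempty multiset $m$ of letters, let $\widetilde\fg_m$ be the space of derivations spanned by the iterated brackets of $\partial_{T_1},\dots,\partial_{T_n}$, over all decompositions $m=T_1+\dots+T_n$. Every $u\in\widetilde\fg_m$ has the following properties, because each composite of the $\partial_{T_i}$ does.

\begin{enumerate}
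\item[(D1)] $u$ maps all generators into the subalgebra generated by the letters of $m$, and $u(b)=0$ unless $\bar b\in m$.
\item[(D2)] $u\,\omega(f)=0$ if $f$ is constant on $m$.
\end{enumerate}

By (D1), $\widetilde\fg_m$ commutes with $\widetilde\fg_{m'}$ unless $\bar a\in m'$ for some $a\in m$. Any tame function can be made zero on $m$ by subtracting a combination of the $1_y$. So by (D2), $u$ is determined by its values on letters.

Form the \emph{external} direct sum $\widetilde\fg=\bigoplus_m\widetilde\fg_m$, which is a graded Lie algebra with $\hL$-action. An element of it remembers all letters used in forming it, including those which have been paired off by the form. This will be essential in Lemma \ref{free}. Let $\fg=\widetilde\fg_\pi$ be the space of coinvariants, with the bracket and the action on $\fl$ induced by
\begin{equation}\label{bracket}
(u,u')\longmapsto\sum_{\gamma\in\pi}[u,\gamma\cdot u'],\qquad u\longmapsto\sum_{\gamma\in\pi}\gamma\cdot u.
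\end{equation}
The first sum is finite by (D1). The second is finite on each generator of $\fl$ by (D1), (D2) and tameness. The Jacobi identity for $\fg$, and the fact that we have an action, follow by summing the corresponding identities for $\widetilde\fg$ over translates. Thus $\fg$ is a positively graded Lie algebra with $\Lambda$-action, and $\hL$ acts on $\fg\ltimes\fl$. We write $w_T\in\fg$ for the class of $\partial_T$.

By (R1) we obtain a homotopy fibration sequence
\begin{equation*}
M_0\longrightarrow E_0=B(\fg\ltimes\fl)\hq\hL\longrightarrow X_0=B\fg\hq\Lambda.
\end{equation*}
It remains to replace its fiber by the manifold.

\begin{proposition}\label{integral}
There are an oriented fibration $E\to X$ with fiber $M$ and a map of fibrations to $E_0\to X_0$ which is $\ell$ on fibers, such that $X\to X_0$ is a rational homology equivalence.
\end{proposition}

\begin{proof}
Put $\mathcal H=\hAut(M)$ and $\mathcal H_0=\hAut(M_0)$. Rationalization of universal covers is functorial. It gives a map $B\mathcal H\to B\mathcal H_0$, covered by a map of universal fibrations. We claim that the base component $\Phi$ of its homotopy fiber is rationally acyclic.

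The component of $\Map(M,B\pi)$ containing the classifying map is contractible, because $\pi$ has trivial center. The identity components of $\mathcal H$ and $\mathcal H_0$ are therefore equivalent to components of spaces of sections over the finite complex $M$, with simply connected fibers $\widetilde M$ and $B\fl$. Rationalization commutes with forming such components \cite{Mo}. Hence $\pi_i\mathcal H\otimes\Q\cong\pi_i\mathcal H_0$ for $i\ge1$.

The kernel of $\pi_0\mathcal H\to\pi_0\mathcal H_0$ is a quotient of the group $K$ of based classes of self-equivalences $\varphi$ with $\ell\varphi\simeq\ell$ as based maps. Let $Y\subset M^\circ$ be the wedge of the circles and the $k$-spheres. Since $\pi_kM$ is torsion free, we may take $\varphi$ to be the identity on $Y$. The group $\pi_{d-1}(M,Y)=J/\Z P$ is torsion free. So the torsion of $\pi_{d-1}M$ comes from $Y$, and is fixed by $\varphi$. It follows that
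\begin{equation*}
\varphi\longmapsto(\varphi_*\sigma_j-\sigma_j)_{1\le j\le r}
\end{equation*}
is a homomorphism from $K$ to an abelian torsion group. An element of its kernel is represented by a map which is the identity on $M^\circ$. Such a map is obtained by altering the identity on the top cell by some $\beta\in\pi_dM$. The group $\pi_dM$ is torsion and $\pi_d(M,M^\circ)=\Z\pi$ is torsion free, so every $\beta$ comes from $M^\circ$. Consequently these alterations add under composition. Thus $K$ is a solvable torsion group.

By the long exact sequence, the higher homotopy groups of $\Phi$ are torsion, and $\pi_1\Phi$ is solvable and torsion, hence locally finite. This proves the claim.

By Lemma \ref{model}, the monodromy $\Lambda\to\pi_0\mathcal H_0$ lands in the image of $\pi_0\mathcal H$. The homotopy pullback of $X_0\to B\mathcal H_0\leftarrow B\mathcal H$ therefore has a component $X$ which fibers over $X_0$ with fiber $\Phi$. Let $E\to X$ be classified by $X\to B\mathcal H$. Its monodromy is trivial on $H_k(M)=V_\pi$, so it is oriented.
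\end{proof}

\bigskip

\section{Faithfulness theorem (III): the Euler class}\label{computation}

We prove the Euler Class Theorem for the fibration of Proposition \ref{integral}. The action of $\fg$ takes $\fl$ into $[\fl,\fl]$. So the projections of $\fg\ltimes\fl$ to $V$ and to $D$ are equivariant cocycles. They define classes on $E_0$, which we pull back to
\begin{equation*}
v\in H^k(E;V),\qquad z\in H^{d-1}(E;D).
\end{equation*}
On the universal cover of a fiber, they induce the isomorphisms $H_k(\widetilde M)\cong V$ and $H_{d-1}(\widetilde M)\cong D$. Projecting $\fg$ to its lowest degree $k-1$ and letting that part act on $V$, we get an equivariant cocycle and a class
\begin{equation*}
W\in H^k\bigl(X;\Hom_\pi(V,V\otimes V)\bigr).
\end{equation*}
Products of classes are taken with tensor products of coefficients, except that $W$ acts on the first tensor factor $V$ of whatever follows it. Put
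\begin{equation*}
\Omega=\sum_{i=1}^h\bigl(y_i^+\otimes y_i^-+y_i^-\otimes y_i^+\bigr)\in(V\otimes V)_\pi.
\end{equation*}

\begin{lemma}\label{products}
For a suitable orientation of $M$, we have
\begin{equation*}
vz=0,\qquad z^2=0,\qquad v^3=-Wv^2,\qquad\int v^2=\Omega.
\end{equation*}
\end{lemma}

\begin{proof}
The action of $\fg$ takes $\fl$ into the ideal generated by $[V,V]$. Hence $v$ and $z$ are pulled back along an equivariant homomorphism
\begin{equation*}
\fg\ltimes\fl\longrightarrow\mathbb L(V\oplus D)/([V,V]).
\end{equation*}
On the target, $vz$ and $z^2$ are up to sign the coboundaries of the projections to $[V,D]\cong V\otimes D$ and to $[D,D]\subset D\otimes D$. These projections are equivariant, which gives the first two relations.

The projection $\fg\ltimes\fl\to\fl_{d-2}$ is an equivariant cochain lifting $z$ in \eqref{extension}. Its coboundary is nonzero only on pairs of elements of degree $k-1$. Up to a common sign, its values are $[a,b]$ on two letters, $w(b)$ on an element $w\in\fg$ and a letter $b$, and zero on two elements of $\fg$. This is the cochain $v^2+Wv$. Therefore the class $v^2+Wv$ is, up to sign, the image of $\beta(z)$ under $[V,V]\to V\otimes V$, where $\beta$ is the Bockstein of \eqref{extension}. Now $\beta(z)v$ is the Bockstein of $zv$ for the sequence \eqref{extension} tensored with $V$, and so it vanishes. This gives the third relation.

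The last relation has degree zero, so it can be checked on a fiber. There $v=\sum_bb^*\otimes b$, where $b$ runs over the $2h$ spheres $y_i^\pm$ and $b^*$ runs over the dual basis. The classes $b^*$ have compact support in the simply connected summand $(S^k\times S^k)^{\#h}$ with a disc removed. The relation is then the formula for the intersection form of this summand.
\end{proof}

The form on $V$ gives a pairing of local systems on $E\times_XE$,
\begin{equation*}
\langle\ ,\ \rangle:\pr_1^*V\otimes\pr_2^*V\longrightarrow\cP,\qquad\langle a,b\rangle=\sum_\gamma(a,\gamma b)\,\gamma,
\end{equation*}
where $\gamma$ runs over the classes of paths in a fiber. On the diagonal it is a pairing $V\otimes V\to\Q\pi$.

\begin{proposition}\label{power}
We have $e^r=\langle v,v\rangle^r$.
\end{proposition}

\begin{proof}
Let $\cN$ be an ordinary local system on $E$ and let $u\in H^n(E;\cN)$. Write $u_i=\pr_i^*u$. For $\eta\in H^d(E\times_XE;\cP)$, define $\eta[u]\in H^n(E;\cN)$ as follows: form $\eta u_2$, apply parallel transport $\cP\otimes\pr_2^*\cN\to\pr_1^*\cN$, and integrate along $\pr_1$. Since $u_1$ and $u_2$ agree on the diagonal, the definition of $\delta$ gives $\bar\delta[u]=u$.

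The stalks of $\pr_{1\sharp}\cP$ are the chains of $\widetilde M$. So the classes $1$, $v$ and $z$ define an equivalence $\pr_{1\sharp}\cP\simeq\Q\oplus V[k]\oplus D[d-1]$. By \eqref{PD},
\begin{equation}\label{splitting}
\pr_{1*}\cP\simeq\Q[-d]\oplus V[-k]\oplus D[-1].
\end{equation}
Thus $\eta$ is determined by its coordinates $(\eta[1],\eta[v],\eta[z])$, and those of $\bar\delta$ are $(1,v,z)$. We produce one class for each coordinate.

Let $\eta_0=\langle v_1,v_2\rangle$. Then $\eta_0[u]$ is the image of $v\cdot\int vu$ under the coefficient map
\begin{equation*}
V\otimes(V\otimes\cN)_\pi\longrightarrow\cN,\qquad a\otimes(b\otimes n)\longmapsto\sum_\gamma(a,\gamma b)\,\gamma n.
\end{equation*}
For $\cN=V$ this map sends $a\otimes\Omega$ to $a$. Also $\int v=0$, since it has negative degree. By Lemma \ref{products}, the coordinates of $\eta_0$ are $(0,v,0)$.

The inclusion of the last summand in \eqref{splitting} is adjoint to a morphism $\pr_1^*D\to\cP[1]$. The image $\eta_1$ of $z_1$ under this morphism has coordinates $(0,0,z)$. In particular $\eta_1\ne0$.

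Let $\eta_2$ be obtained from $\eta_1$ by interchanging the factors of $E\times_XE$. It is the image of $z_2$ under a morphism $\pr_2^*D\to\cP[1]$. Since $zv=z^2=0$, its coordinates are $(c,0,0)$ for some $c\in\Q$. We have $c\neq0$ because $\eta_2\ne0$.

It follows that $\bar\delta=\eta_0+\eta_1+c^{-1}\eta_2$. On the diagonal this says that $e=\langle v,v\rangle+e'$, where $e'$ is the image of $z$ under a morphism $D\to\Q\pi[1]$. By Lemma \ref{products}, both $e'v$ and $e'e'$ vanish. As $r\ge2$, every term of $e^r$ which contains $e'$ is zero.
\end{proof}

Repeated use of the third relation of Lemma \ref{products} gives $v^{2r}=W^{2r-2}v^2$. Hence
\begin{equation}\label{formula}
\tau(E)=\epsilon\,\langle\ ,\ \rangle^{\otimes r}\bigl(W^{2r-2}\Omega\bigr).
\end{equation}
So $\tau(E)$ is pulled back from the class on $X_0$ of a $\Lambda$-invariant cocycle $\kappa:C(\fg)\to\Q$. We use the same symbol for $w_T$ and for its suspension in $C(\fg)$, which has the even degree $k$. With $n=2r-2$, we have
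\begin{equation}\label{kappa}
\kappa(w_{T_1}\cdots w_{T_n})=\sum_{\sigma\in\Sigma_n}\epsilon\,\langle\ ,\ \rangle^{\otimes r}\bigl(w_{T_{\sigma(n)}}\cdots w_{T_{\sigma(1)}}\Omega\bigr).
\end{equation}
On the right, each $w_T:V\to V\otimes V$ is applied to the first tensor factor. When \eqref{kappa} is expanded in letters, every term is nonnegative.

We now construct a homology class on which $\kappa$ is positive. Consider a $\pi$-invariant partition $\cQ$ of $\cA$ into finite blocks. Since $\pi$ is torsion free, it permutes the blocks freely, and a block contains at most one letter from each $\pi$-orbit. The partition defines a graph with a free $\pi$-action. Its vertices are the blocks, and for each $y\in P$ it has an edge joining the block of $y^+$ to the block of $y^-$. We call $\cQ$ a \emph{configuration} if this graph is connected.

The Lie algebra $\fg$ is the direct sum of pieces $\fg_{[m]}\cong\widetilde\fg_m$, indexed by the $\pi$-orbits of multisets. A configuration therefore determines a direct summand $C_\cQ$ of the graded vector space $C(\fg)$. It is the tensor product of the suspensions of the $\fg_{[m]}$, as $[m]$ runs over the finitely many orbits of blocks. Put
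\begin{equation*}
\cK=\bigoplus_\cQ C_\cQ\ \subset\ C(\fg).
\end{equation*}

\begin{lemma}\label{free}
The subspace $\cK$ is a subcomplex, and it consists of free $\Q\Lambda$-modules.
\end{lemma}

\begin{proof}
By \eqref{bracket}, each term of the differential replaces two distinct orbits of blocks $[m]$ and $[m']$ by an orbit $[m\cup\gamma m']$. This gives a coarser invariant partition, whose graph is still connected. So $\cK$ is a subcomplex.

The group $\Lambda$ permutes the summands $C_\cQ$, and it suffices to show that it acts freely on configurations. Suppose that $\lambda\in\hL$ preserves $\cQ$. After multiplying by an element of $\pi$, we may assume that $\lambda$ fixes some letter. If $\lambda$ fixes $a$, then it fixes $\bar a$ and preserves the block of $a$. It also preserves every $\pi$-orbit of letters, so it fixes this block pointwise. By connectedness, $\lambda=1$.
\end{proof}

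Call a configuration \emph{trivalent} if each block has three letters. The quotient of its graph by $\pi$ is a connected trivalent graph with $3r-3$ edges, which are numbered and oriented. This quotient has $2r-2$ vertices, so its fundamental group is free of rank $r$. The covering gives a surjection from this group to $\pi$, which must be an isomorphism. Hence the graph of a trivalent configuration is a tree.

Conversely, take a connected trivalent graph with $3r-3$ numbered and oriented edges. Its universal cover gives a trivalent configuration, after we identify the deck group with $\pi$ and choose a lift of each edge. Different choices differ by an element of $\hL$. So there are finitely many $\Lambda$-orbits of trivalent configurations. For trivalent $\cQ$, let $w_\cQ\in C_\cQ$ be the product of the $w_T$ over the orbits of blocks. Define
\begin{equation*}
\xi_0=\sum_{[\cQ]}w_\cQ\ \in\ \cK_\Lambda,
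\end{equation*}
with one term for each $\Lambda$-orbit of trivalent configurations. Its degree is $(2r-2)k=(r-1)d$.

\begin{lemma}\label{cycle}
The chain $\xi_0$ is a cycle in $\cK_\Lambda$, and $\kappa(\xi_0)>0$.
\end{lemma}

\begin{proof}
Two vertices of a tree are joined by at most one edge. So the boundary of $w_\cQ$ has one term for each orbit of edges whose endpoints $T,T'$ lie in different orbits. In this term, $w_Tw_{T'}$ is replaced by the class of $[\partial_T,\partial_{T'}]$. All terms carry the same sign, because the $w_T$ are even in $C(\fg)$ and the bracket of two odd derivations is symmetric.

Such a term lies in $C_{\cQ'}$, where $\cQ'$ has one orbit of blocks of the form
\begin{equation*}
\{a_1,a_2,a_3,a_4,y^+,y^-\}.
\end{equation*}
The only pair $a,\bar a$ in this block is $y^+,y^-$. The trivalent configurations which contribute to $C_{\cQ'}$ come from the six ways of dividing the block into two triples separating $y^+$ from $y^-$. All six partitions have connected graphs. Since $\Lambda$ acts freely on configurations, the component of the boundary of $\xi_0$ at the orbit of $\cQ'$ is the product of the remaining $w_T$ with the class of
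\begin{equation*}
u=\sum\bigl[\partial_{\{a_i,a_j,y^+\}},\partial_{\{a_{i'},a_{j'},y^-\}}\bigr].
\end{equation*}
The sum is over the six subsets $\{i,j\}$ of $\{1,2,3,4\}$, and $\{i',j'\}$ is the complement. We calculate
\begin{equation*}
\bigl[\partial_{\{a_1,a_2,y^\pm\}},\partial_{\{a_3,a_4,y^\mp\}}\bigr](\bar a_1)=\partial_{\{a_3,a_4,y^\mp\}}[a_2,y^\pm]=-[a_2,[a_3,a_4]].
\end{equation*}
Thus
\begin{equation*}
u(\bar a_1)=-2\bigl([a_2,[a_3,a_4]]+[a_3,[a_2,a_4]]+[a_4,[a_2,a_3]]\bigr)=0
\end{equation*}
by the Jacobi identity, and likewise for the other $\bar a_i$. Each bracket in $u$ vanishes on $y^\pm$ and on all remaining letters. Since $u$ is determined by its values on letters, $u=0$. So $\xi_0$ is a cycle.

For positivity, it is enough to find one positive term of \eqref{kappa} for one trivalent configuration. Take a path with $n=2r-2$ vertices, and add free half-edges to make it trivalent. Name them so that $c_0,c_1$ are at the first vertex, $c_i$ is at the $i$-th vertex for $1<i<n$, and $c_n,c_{n+1}$ are at the last vertex. Join $c_{2j}$ to $c_{2j+1}$ for $0\le j<r$. The result is a connected trivalent graph with $3r-3$ edges, in which the path is a maximal tree.

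Let $\cQ$ be a corresponding configuration. A lift of the path consists of blocks
\begin{equation*}
T_i=\{\bar b_{i-1},b_i,c_i\},\qquad1\le i\le n,
\end{equation*}
where the $c_i$ now denote letters, $\bar b_0=c_0$ and $b_n=c_{n+1}$. The class of $b_0\otimes c_0$ occurs in $\Omega$, and $b_i\otimes c_i$ occurs in $w_{T_i}(b_{i-1})$. So $w_{T_n}\cdots w_{T_1}\Omega$ contains the term
\begin{equation*}
c_{n+1}\otimes c_n\otimes\dots\otimes c_1\otimes c_0.
\end{equation*}
Here $\langle c_{2j+1},c_{2j}\rangle$ is the deck transformation $\gamma_j$ with $\gamma_jc_{2j}=\bar c_{2j+1}$. The elements $\gamma_0,\dots,\gamma_{r-1}$ form the free basis of $\pi$ associated with our maximal tree. Hence this term contributes $1$.
\end{proof}

\begin{proof}[Proof of the Euler Class Theorem]
By (R2) and Proposition \ref{integral}, $H_*(X)\cong H_*(X_0)$ is the hyperhomology $H_*(\Lambda;C(\fg))$. By Lemma \ref{free}, the map $H_*(\Lambda;\cK)\to H_*(\cK_\Lambda)$ is an isomorphism. So the cycle $\xi_0$ determines a class in $H_*(\Lambda;\cK)$. Let $\xi\in H_{(r-1)d}(X)$ be its image.

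The class of an invariant cocycle is evaluated on hyperhomology through the map to the homology of the coinvariants. Therefore \eqref{formula} and Lemma \ref{cycle} give
\begin{equation*}
\langle\tau(E),\xi\rangle=\kappa(\xi_0)>0.
\end{equation*}
This proves the Euler Class Theorem, and with it the Faithfulness Theorem.
\end{proof}

\bigskip

\section{Some consequences for stable and unstable string operations}

A class $x\in H_j(B\Gamma_{g,p+q})$ defines a chain map $C_*(LM^p)\to C_*(LM^q)$. This is the stalk of a morphism of systems on $B\hAut^+(M)$, the classifying space for oriented fibrations with fiber $M$. If that morphism were null, then $x$ would act by zero in \eqref{family} for every such fibration. So we can restate our result in terms of a single manifold.

\begin{corollary}
Let $r=2g+p+q-1\ge2$ and $0\ne x\in H_j(B\Gamma_{g,p+q})$. The operation associated to $x$ on the chains of the loop spaces of $M_r$ has no null-homotopy which is coherently invariant under oriented homotopy equivalences.
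\end{corollary}

This applies in particular to the stable range, where the homology is dual to the polynomial algebra $\Q[\kappa_1,\kappa_2,\dots]$ on the Miller--Morita--Mumford classes \cite{MW}. The null-homotopies supplied by Tamanoi's argument can thus never be chosen invariantly. It also applies to the unstable classes treated at the end of \cite{Ta}, namely the nonzero classes in $H_1(B\Gamma_{1,n};\Z)\cong\Z^n$ and the generator of the free part of $H_2(B\Gamma_{1,2};\Z)$. Each of these acts nontrivially in a family.

Sullivan \cite{Su} proposed that string topology should extend to a compactification of moduli space. The Faithfulness Theorem shows that no relation can be imposed in this way without losing naturality.

\begin{corollary}
Let $r=2g+p+q-1\ge2$, and let $\iota:B\Gamma_{g,p+q}\to\overline{\mathfrak M}$ be any map. Suppose that for all oriented fibrations with fiber $M_r$, the operation associated to $x$ depends only on $\iota_*x$. Then $\iota_*$ is injective on rational homology.
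\end{corollary}

\begin{proof}
A class in the kernel of $\iota_*$ would act by zero on the fibration of the Faithfulness Theorem.
\end{proof}

For example, the Dehn twist about a nonseparating curve is nonzero in $H_1(B\Gamma_{1,n})$, and it dies when nodal curves are added. This excludes the Deligne--Mumford compactification. The harmonic compactification is excluded as well. With one circle at one end of the cobordism, its connectivity grows with the number of circles at the other end \cite{BE}, whereas $H_1(B\Gamma_{1,n})\ne0$ for all $n\ge1$.

\begin{remark}\label{smooth}
For a smooth bundle of closed manifolds, $\delta$ comes from the Thom class of the vertical tangent bundle. The Euler class $e$ then has coefficients in $\Q\cdot1\subset\Q\pi$, and so $\tau=0$. The fibration of Proposition \ref{integral} is therefore not fiber homotopy equivalent to a smooth bundle of closed manifolds. Its Euler class is carried in part by noncontractible loops, and these are what allow a surface to map to a fiber by an isomorphism on fundamental groups.
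\end{remark}

\begin{thebibliography}{HLLR}

\bibitem[BSZ]{BSZ} S. Barkan, J. Steinebrunner and A. Y. Zhang, \emph{Open 2D TFTs admit initial open-closed extensions}, preprint, 2025.

\bibitem[Be]{Be} A. Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras}, Homology Homotopy Appl. \textbf{17} (2015), 343--369.

\bibitem[BM]{BM} A. Berglund and I. Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. \textbf{224} (2020), 67--185.

\bibitem[Bi]{Bi} A. Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978.

\bibitem[BZ]{BZ} A. Bianchi and A. Y. Zhang, \emph{Universal property of graph cobordisms}, arXiv:2601.03766.

\bibitem[BE]{BE} F. J. Boes and D. Egas Santander, \emph{On the homotopy type of the space of Sullivan diagrams}, arXiv:1705.07499.

\bibitem[CS]{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

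\bibitem[CG]{CG} R. L. Cohen and V. Godin, \emph{A polarized view of string topology}, Topology, geometry and quantum field theory, London Math. Soc. Lecture Note Ser. \textbf{308} (2004), 127--154.

\bibitem[CV]{CV} J. Conant and K. Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. \textbf{3} (2003), 1167--1224.

\bibitem[ES]{ES} C. J. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. \textbf{4} (1970), 169--185.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. \textbf{205}, Springer, 2001.

\bibitem[Go]{Go} V. Godin, \emph{Higher string topology operations}, arXiv:0711.4859.

\bibitem[HLLR]{HLLR} F. Hebestreit, M. Land, W. L\"uck and O. Randal-Williams, \emph{A vanishing theorem for tautological classes of aspherical manifolds}, Geom. Topol. \textbf{25} (2021), 47--110.

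\bibitem[HL]{HL} R. Hepworth and A. Lahtinen, \emph{On string topology of classifying spaces}, Adv. Math. \textbf{281} (2015), 394--507.

\bibitem[KP]{KP} L. Kenigsberg and N. Porcelli, \emph{Obstructions to homotopy invariance of loop coproduct via parametrised fixed-point theory}, arXiv:2407.13662.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem[MW]{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. \textbf{165} (2007), 843--941.

\bibitem[M\o]{Mo} J. M. M\o ller, \emph{Nilpotent spaces of sections}, Trans. Amer. Math. Soc. \textbf{303} (1987), 733--741.

\bibitem[NSa]{NSa} F. Naef and P. Safronov, \emph{Simple homotopy invariance of the loop coproduct}, arXiv:2406.19326.

\bibitem[NSt]{NSt} F. Naef and R. Stoll, \emph{A rational model for the fiberwise THH transfer II: $A_\infty$-algebras}, arXiv:2604.24709.

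\bibitem[St]{St} R. Stoll, \emph{The stable cohomology of self-equivalences of connected sums of products of spheres}, arXiv:2203.15650.

\bibitem[Su]{Su} D. Sullivan, \emph{String topology: background and present state}, arXiv:0710.4141.

\bibitem[Ta]{Ta} H. Tamanoi, \emph{Stable string operations are trivial}, arXiv:0809.4561.

\bibitem[Wa]{Wa} N. Wahl, \emph{Universal operations in Hochschild homology}, J. Reine Angew. Math. \textbf{720} (2016), 81--127.

\bibitem[ZVC]{ZVC} H. Zieschang, E. Vogt and H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math. \textbf{835}, Springer, 1980.

\end{thebibliography}

\end{document}
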